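\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ul}[1]{{}^*\!#1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

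\title{Spectrahedral shadows over discretely valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrahedra and the semidefinite-representable sets over
every complete discretely valued field. In characteristic zero a set is
semidefinite-representable if and only if it is open and diophantine, and over
a $p$-adic field one lifted variable is enough. We also determine the
expressive power of symmetric elements of algebras with involution.
\end{abstract}

\maketitle

\section{Introduction}

Spectrahedra and their projections are the feasible sets of semidefinite
programming. Nemirovski \cite{Ne} asked which subsets of $\R^n$ are such
projections, and Helton and Nie \cite{HN} conjectured that the two obvious
necessary conditions, convexity and semialgebraicity, are sufficient.
Scheiderer \cite{Sch} disproved the conjecture, while Allamigeon, Gaubert and
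Skomra \cite{AGS} proved a tropical version of it.

Cornou, Naldi and Vaccon \cite{CNV} recently introduced semidefinite
programming over a complete discretely valued field $K$, such as $\Q_p$. They
call a matrix positive semidefinite if its eigenvalues have nonnegative
valuation. They show that polyhedra are stable under projection, that products
of $n$ annuli are projections of spectrahedra with $n$ lifted variables, and
that nontrivial annuli are not spectrahedra when the residue field is infinite.

These results leave Nemirovski's question open over $K$, and we answer it in
this paper. Convexity is no longer necessary, as the annuli show. The obvious
necessary conditions are now that the set be open and diophantine. After
describing the spectrahedra (Section~\ref{sec:spec}), we show that their
projections are exactly the images of the $K$-points under smooth morphisms,
and that in characteristic zero they are exactly the open diophantine sets
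(Section~\ref{sec:shadows}). We do not know if this second description remains
valid in positive characteristic. We deduce that the analogue of the
Helton--Nie conjecture holds over the $p$-adic fields, $\R(\!(t)\!)$ and
$\C(\!(t)\!)$, in all dimensions and with a single lifted variable, and that it
fails over $\Q(\!(t)\!)$ (Section~\ref{sec:HN}).

We then turn to the size and the shape of the matrices. Over $\R$ the expressive
power of linear matrix inequalities grows strictly with the size of their
blocks, by work of Fawzi \cite{Fa} and Averkov \cite{Av}. Over $K$, in
characteristic different from $2$, blocks of size two give everything
(Section~\ref{sec:blocks}). If the blocks have to be symmetric for an
involution, the answer depends on the isotropy of the involution, and for
symmetric matrices on the level of the residue field (Section~\ref{sec:inv}).

\section{Notation}

Throughout, $K$ is complete for a discrete valuation
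$v:K\to\Z\cup\{\infty\}$, with valuation ring $\OO$, uniformizer $\pi$ and
residue field $k$. For $z\in K^N$ we put
\[
  \mu(z):=1+\max\{0,-v(z_1),\ldots,-v(z_N)\}.
\]

For $M\in M_d(K)$ we write $M\succeq 0$ if all eigenvalues of $M$ in an
algebraic closure of $K$ have nonnegative valuation. Equivalently, the
characteristic polynomial of $M$ is in $\OO[T]$, or $M$ is integral over $\OO$.

\begin{defi}[cf. {\cite[Def.~5.16]{CNV}}]
  A \emph{spectrahedron} is a set $\{z\in K^N\mid M(z)\succeq0\}$, where
  $M:K^N\to M_d(K)$ is an affine map. A subset of $K^n$ is
  \emph{semidefinite-representable}, or a \emph{shadow}, of \emph{height} $h$
  if it is the image of a spectrahedron under the projection
  $K^n\times K^h\to K^n$.
\end{defi}

No symmetry is imposed on the matrices before Section~\ref{sec:inv}. If affine
equations are allowed as additional constraints, one obtains the shadows inside
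affine subspaces of $K^n$, so nothing is lost by omitting them.

A subset of $F^n$, for a field $F$, is \emph{definable} if it is defined by a
first-order formula in the language of rings with parameters in $F$. It is
\emph{diophantine} if it is of the form
\begin{equation}\label{eq:dioph}
  \{x\in F^n\mid \exists y\in F^h\ \ f_1(x,y)=\cdots=f_r(x,y)=0\}
\end{equation}
with polynomials $f_j$ over $F$ or, equivalently, if it is defined by an
existential formula. For a definable set $S$ and an elementary extension $F'$
of $F$, the set defined in $F'$ by the same formula is denoted by $S(F')$.

Let $\ell\geq 2$ be an integer that is invertible in $k$. By Hensel's lemma and
a comparison of values we have J.~Robinson's description
\begin{equation}\label{eq:O}
  \OO=\{x\in K\mid \exists z\in K^\times\ \ z^\ell=1+\pi x^\ell\}.
\end{equation}
Hence $\OO$ is diophantine, and so is
$K\setminus\OO=\{x\mid\exists y\in\OO\ \ \pi xy=1\}$.

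We fix a nonprincipal ultrafilter on $\N$ and denote the corresponding
ultrapowers by $\ul K$, $\ul\OO$, $\ul\Z$. The valuation $v$ extends to a
Henselian valuation of $\ul K$ with value group $\ul\Z$. We refer to \cite{EP}
for valuations and to \cite{Ho} for model theory. We will use the
Ax--Kochen--Ershov theorem in the following form, cf. \cite{vdD}.

\begin{thm}[Ax--Kochen, Ershov]\label{AKE}
  An extension of Henselian valued fields of residue characteristic zero is
  elementary if the induced extensions of residue fields and of ordered value
  groups are elementary.
\end{thm}

\section{Spectrahedra}\label{sec:spec}

The next lemma is a variant of Valiant's construction of determinantal
representations \cite{Va}.

\begin{lemma}\label{cycle}
  Let $f\in K[z_1,\ldots,z_N]$. There are integers $d\geq e\geq 1$ and an affine
  map $M:K^N\to M_d(K)$ such that
  \[
    \det(T\cdot I_d-M(z))=T^d-f(z)T^{d-e}.
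  \]
\end{lemma}

\begin{proof}
  Write $f=\sum_{j=1}^s \ell_{j1}\cdots\ell_{je}$, where $e\geq2$ and the
  $\ell_{ji}$ are affine functions, possibly constant. Take $s$ directed cycles
  of length $e$ that share one vertex and are otherwise disjoint. Give the
  $i$-th edge of the $j$-th cycle the weight $\ell_{ji}(z)$, and let $M(z)$ be
  the weighted adjacency matrix, of size $d=1+s(e-1)$. The characteristic
  polynomial of $M(z)$ is a sum over all families of vertex-disjoint directed
  cycles. The graph has no directed cycles other than the given ones, and any
  two of these meet. The empty family contributes $T^d$ and the $j$-th cycle
  contributes $-\ell_{j1}\cdots\ell_{je}T^{d-e}$.
\end{proof}

\begin{prop}\label{spec}
  The spectrahedra in $K^N$ are exactly the sets
  \[
    \{z\in K^N\mid f_1(z),\ldots,f_r(z)\in\OO\},\qquad
    f_1,\ldots,f_r\in K[z_1,\ldots,z_N].
  \]
\end{prop}

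\begin{proof}
  A spectrahedron has this form, with the coefficients of the characteristic
  polynomial as the $f_j$. For the converse, apply Lemma~\ref{cycle} to each
  $f_j$ and form the block diagonal sum.
\end{proof}

\begin{cor}\label{necessary}
  Spectrahedra are open and closed. Shadows are open and diophantine.
\end{cor}

\begin{proof}
  The ring $\OO$ is open, closed and diophantine in $K$, and projections are
  open maps.
\end{proof}

\section{Shadows from diophantine sets}\label{sec:shadows}

Since spectrahedra are open, the equations in \eqref{eq:dioph} cannot be imposed
exactly. We replace their solution set by a tube that narrows polynomially at
infinity, and show that a thin enough tube has the same projection. The use of
ultrapowers for approximate solutions follows Becker, Denef, Lipshitz and van
den Dries \cite{BDLD}.

\subsection{Tubes}

Let $S\subseteq K^n$ be given by \eqref{eq:dioph} and write $z=(x,y)$. For
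$m\in\N$ we define
\[
  T_m:=\{z\in K^{n+h}\mid v(f_j(z))\geq m\,\mu(z)\text{ for }j=1,\ldots,r\},
\]
and denote the projection of $T_m$ to $K^n$ by $S_m$. A point $z$ is in $T_m$ if
and only if all $\pi^{-m}f_j(z)$ and all $(z_i/\pi)^mf_j(z)$ are in $\OO$.
Therefore $S_m$ is a shadow of height $h$, by Proposition~\ref{spec}. Clearly
$S\subseteq S_{m+1}\subseteq S_m$.

\begin{lemma}\label{tube}
  Assume that $S_m\neq S$ for all $m$. Then there are a point
  $z=(x,y)\in\ul K^{n+h}$ and a Henselian coarsening $v'$ of $v$ on $\ul K$, with
  valuation ring $\OO'$ and maximal ideal $\mm'$, such that:
  \begin{enumerate}[$(1)$]
    \item $x\notin S(\ul K)$;
    \item $\OO'$ contains $K$ and the coordinates of $z$, and $f_j(z)\in\mm'$
      for all $j$;
    \item the value group of $v'$ is divisible, and there is a homomorphism
      $\Q\to\ul K^\times$, $q\mapsto t^q$, with $v'(t)>0$.
  \end{enumerate}
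\end{lemma}

\begin{proof}
  For each $m$ choose $z^{(m)}\in T_m$ whose projection is not in $S$. Let $z$ be
  the class of $(z^{(m)})_m$, so that (1) holds, and let $\mu\in\ul\Z$ be the
  class of $(\mu(z^{(m)}))_m$. Let $\Delta$ be the convex subgroup of $\ul\Z$
  generated by $\mu$. It contains $\Z$, since $\mu\geq1$. Let $v'$ be the
  composition of $v$ with $\ul\Z\to\ul\Z/\Delta$. It is Henselian, being a
  coarsening of a Henselian valuation.

  We have $v(z_i)\geq-\mu$, and $v(f_j(z))\geq m\mu$ for every $m\in\N$. This
  gives (2). The group $\ul\Z/\Delta$ is a quotient of the divisible group
  $\ul\Z/\Z$. Finally, for $q\in\Q$ let $t^q$ be the class of the sequence
  $\pi^{q\,m!\,\mu(z^{(m)})}$, which is defined for all large $m$. Then
  $v(t)>\Delta$, and (3) follows.
\end{proof}

\subsection{Smooth images}

We call $S\subseteq K^n$ a \emph{smooth image} if $S=\varphi(V(K))$ for some
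smooth morphism of finite type $\varphi:V\to\Aff^n_K$.

\begin{thm}\label{smooth}
  A subset of $K^n$ is a shadow if and only if it is a smooth image.
\end{thm}

\begin{proof}
  Let $S$ be the projection of
  $\{z\in K^{n+h}\mid g_1(z),\ldots,g_r(z)\in\OO\}$. The subscheme $V$ of
  $\Aff^{n+h}_K\times\mathbb{G}_m^r$ defined by $u_j^\ell=1+\pi g_j(z)^\ell$, for
  $j=1,\ldots,r$, is \'etale over $\Aff^{n+h}_K$, and hence smooth over
  $\Aff^n_K$. The image of $V(K)$ is $S$, by \eqref{eq:O}.

  Conversely, let $S=\varphi(V(K))$ be a smooth image. Replacing $V$ by the
  disjoint union of the members of a finite affine open cover, we may assume that
  $V=\Spec K[X,Y]/(f_1,\ldots,f_r)$ and that $\varphi$ is the projection. We show
  that $S=S_m$ for some $m$. Otherwise, take $z=(x,y)$ and $v'$ as in
  Lemma~\ref{tube}. The base change of $V$ along $K[X]\to\OO'$, $X\mapsto x$, is
  smooth over $\OO'$, and the residue of $y$ is a rational point of its closed
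  fibre. For a smooth scheme over a Henselian local ring, every such point lifts
  to a section, cf. \cite[18.5.17]{EGA}. Thus $x\in S(\ul K)$, a contradiction.
\end{proof}

\begin{cor}
  Finite unions of shadows, preimages of shadows under polynomial maps, and
  images of shadows under smooth polynomial maps are shadows.
\end{cor}

\begin{proof}
  Smooth morphisms are stable under finite disjoint unions, base change and
  composition.
\end{proof}

\subsection{Open sets in characteristic zero}

The equations of an open diophantine set need not define a smooth morphism, so
Hensel's lemma does not apply to them. We use instead that a definable
neighbourhood has to be invariant under a rescaling of the value group.

\begin{lemma}\label{scaling}
  Let $(M,v')$ be a Henselian valued field with valuation ring $\OO'$, maximal
  ideal $\mm'$ and divisible value group. Assume that there is a homomorphism
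  $\Q\to M^\times$, $q\mapsto t^q$, with $v'(t)>0$. Let $F\subseteq\OO'$ be a
  field of characteristic zero that maps onto $\OO'/\mm'$, and let
  $U\subseteq M^n$ be definable with parameters in $F$. If $U$ is a neighbourhood
  of $0$, then $U$ contains $\mm'\times\cdots\times\mm'$.
\end{lemma}

\begin{proof}
  The field $N_0:=F(t^q\mid q\in\Q)$ is the fraction field of the group ring
  $F[\Q]$. It has residue field $F$ and value group $\Q\,v'(t)$. Let $N$ be its
  Henselization inside $M$. An extension of nontrivial divisible ordered abelian
  groups is elementary, so $N\subseteq M$ is an elementary extension of valued
  fields by Theorem~\ref{AKE}. Both the hypothesis on $U$ and the conclusion are
  first-order statements with parameters in $F$. We may therefore assume that
  $M=N$.

  The $F$-automorphism $\theta$ of $N_0$ given by $\theta(t^q)=t^{2q}$ preserves
  the valuation ring, and so extends to an automorphism of $N$ that preserves the
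  valuation ring. Since $N$ and $N_0$ have the same value group,
  $v'(\theta(b))=2v'(b)$ for all $b\in N$. Moreover $\theta(U)=U$, because
  $\theta$ fixes $F$. Let $b\in N^n$ have all its coordinates in $\mm'$. The
  value group is archimedean, so $\theta^j(b)$ tends to $0$. Hence
  $\theta^j(b)\in U$ for some $j$, and thus $b\in U$.
\end{proof}

\begin{thm}\label{main}
  Assume that $\ch K=0$ and let $S\subseteq K^n$. The following are equivalent:
  \begin{enumerate}[$(1)$]
    \item $S$ is a shadow.
    \item $S$ is a smooth image.
    \item $S$ is open and diophantine.
  \end{enumerate}
  More precisely, if $S$ is open and is given by \eqref{eq:dioph}, then $S=S_m$
  for all large $m$. In particular $S$ is then a shadow of height $h$.
\end{thm}

\begin{proof}
  By Theorem~\ref{smooth} and Corollary~\ref{necessary}, only the last part
  needs a proof. Assume that $S$ is open and that $S_m\neq S$ for all $m$. Take
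  $z=(x,y)$ and $v'$ as in Lemma~\ref{tube}.

  Let $F$ be a maximal subfield of $\OO'$ containing $K$. Then $F$ maps onto
  $\OO'/\mm'$. Indeed, any lift of a residue that is transcendental over $F$
  generates over $F$ a subfield of $\OO'$. A residue that is algebraic over $F$
  is a simple root of its minimal polynomial, and lifts to a root in $\OO'$ by
  Hensel's lemma.

  Let $z'=(x',y')\in F^{n+h}$ be congruent to $z$ modulo $\mm'$. Since the
  coefficients of the $f_j$ are in $F$, we have $f_j(z')\in F\cap\mm'=\{0\}$.
  Therefore $x'\in S(\ul K)$. Openness is a first-order property, so $S(\ul K)$
  contains a $v$-ball around $x'$. It then also contains a $v'$-ball around
  $x'$, as $v'$ is a nontrivial coarsening of $v$. Thus $U:=S(\ul K)-x'$ is a
  neighbourhood of $0$, definable with parameters in $F$. Lemma~\ref{scaling}
  gives $x-x'\in U$, i.e., $x\in S(\ul K)$. This contradicts
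  Lemma~\ref{tube}(1).
\end{proof}

\begin{remark}
  In positive characteristic Theorem~\ref{smooth} still describes all shadows,
  and (1) implies (3). Our proof of the converse relies on Theorem~\ref{AKE},
  and we leave that implication undecided in this case.
\end{remark}

\section{Helton--Nie type results for definable sets}\label{sec:HN}

Over $\R$ the semialgebraic sets are the definable ones, and the same holds for
the semialgebraic sets over a $p$-adic field. Accordingly, we say that $K$ has
the \emph{Helton--Nie property} if every open definable subset of every $K^n$ is
a shadow.

For a field $F$, we call the elementary extensions of $F$ its \emph{models}.
Embeddings between models are understood to be the identity on $F$. By the
\L o\'s--Tarski theorem, a definable set $S$ is diophantine if and only if
$S(F_1)\subseteq S(F_2)$ for all models $F_1\subseteq F_2$. Hence all definable
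sets over $F$ are diophantine if and only if all embeddings between models of
$F$ are elementary.

\begin{remark}\label{embeddings}
  An embedding between models of $K$ is an embedding of valued fields, since
  $\OO$ and its complement are diophantine. The two value groups are $\Z$-groups
  with the same least positive element, so their inclusion is elementary by
  Presburger's theorem.
\end{remark}

\begin{thm}\label{criterion}
  Let $K=k(\!(t)\!)$ with $\ch k=0$. Then $K$ has the Helton--Nie property if and
  only if every definable subset of every $k^n$ is diophantine.
\end{thm}

\begin{proof}
  Assume the condition on $k$. An embedding between models of $K$ induces an
  embedding between models of $k$, which is elementary. By
  Remark~\ref{embeddings} and Theorem~\ref{AKE} the given embedding is
  elementary. So all definable sets over $K$ are diophantine, and
  Theorem~\ref{main} applies.

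  Conversely, assume that $K$ has the Helton--Nie property and let
  $D\subseteq k^n$ be definable. The set $S$ of all $x\in\OO^n$ with residue in
  $D$ is open and definable, hence a shadow, hence diophantine. Let
  $k_1\subseteq k_2$ be models of $k$. The fields $k_i(\!(t)\!)$ are models of
  $K$ by Theorem~\ref{AKE}, so $S(k_1(\!(t)\!))\subseteq S(k_2(\!(t)\!))$. Taking
  residues gives $D(k_1)\subseteq D(k_2)$. Therefore $D$ is diophantine.
\end{proof}

\begin{ex}
  The field $\Q(\!(t)\!)$ does not have the Helton--Nie property. Indeed $\Z$ is
  definable in $\Q$ by \cite{JR}, so $\Q$ has definable subsets that are not
  recursively enumerable, and these are not diophantine.
\end{ex}

Theorem~\ref{main} bounds the height by the number of existential quantifiers.
This number is studied systematically in \cite{DDF}. The reduction to one
quantifier below is of the kind found there, and we include the argument.

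\begin{lemma}\label{primitive}
  Let $R$ be a domain of characteristic zero and let $L$ be an algebraic
  extension of its fraction field. Every finite subset of $L$ is contained in
  $R[y]$ for some $y\in L$.
\end{lemma}

\begin{proof}
  By the primitive element theorem, the subset is contained in $R[\zeta,e^{-1}]$
  for some $e\in R\setminus\{0\}$ and some $\zeta\in L^\times$ that is integral
  over $R$. Let $y:=(e\zeta)^{-1}$. If $\zeta^d+c_1\zeta^{d-1}+\cdots+c_d=0$ with
  $c_i\in R$, then $1+c_1(ey)+\cdots+c_d(ey)^d=0$. So $ey$ is invertible in
  $R[y]$, and $R[y]$ contains $\zeta=(ey)^{-1}$ and $e^{-1}=y\zeta$.
\end{proof}

\begin{thm}\label{height-one}
  Let $K$ be a finite extension of $\Q_p$, or let $K=k(\!(t)\!)$ with $k$ real
  closed or algebraically closed of characteristic zero. For $S\subseteq K^n$ the
  following are equivalent:
  \begin{enumerate}[$(1)$]
    \item $S$ is open and definable.
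    \item $S$ is a shadow.
    \item $S$ is a shadow of height one.
  \end{enumerate}
\end{thm}

\begin{proof}
  We use two properties of $K$:
  \begin{enumerate}[(a)]
    \item every embedding between models of $K$ is elementary;
    \item if $M$ is a model of $K$ and $L\supseteq K$ is relatively algebraically
      closed in $M$, then $L\subseteq M$ is elementary.
  \end{enumerate}
  For $p$-adic fields these follow from \cite[Thms.~3.4 and 5.1]{PR}. For
  $K=k(\!(t)\!)$, (a) follows from Remark~\ref{embeddings}, Theorem~\ref{AKE} and
  the model completeness of real closed and of algebraically closed fields. In
  (b), $L$ is Henselian and, by Hensel's lemma, its residue field is relatively
  algebraically closed in that of $M$. So the residue extension is elementary. If
  $b\in L^\times$ and $v(b)$ is divisible by $e\geq1$ in $v(M^\times)$, then $b$
  or $-b$ is an $e$-th power in $M$, and hence in $L$. Thus $v(L^\times)$ is pure
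  in $v(M^\times)$. It contains $1$, so it is a $\Z$-group, and
  Theorem~\ref{AKE} gives (b).

  Only $(1)\Rightarrow(3)$ needs a proof. Call a set \emph{simple} if it is of
  the form \eqref{eq:dioph} with $h=1$. By Theorem~\ref{main} it suffices to show
  that every definable set $S$ is simple. Finite unions of simple sets are
  simple, as one sees by multiplying equations. By compactness it is then enough
  to find, for each model $M$ and each $a\in S(M)$, a simple set $S'\subseteq S$
  with $a\in S'(M)$.

  Let $L$ be the relative algebraic closure of $K(a)$ in $M$. By (b), $L$ is a
  model of $K$ and $a\in S(L)$. For $y\in L$, let $S^y$ be the simple set defined
  by generators of the ideal of all polynomials over $K$ that vanish at $(a,y)$.
  Then $a\in S^y(M)$. Assume that no $S^y$ is contained in $S$. Then for every
  $y\in L$ there is a $K$-algebra homomorphism $K[a,y]\to K$ that sends $a$ to a
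  point outside $S$. By Lemma~\ref{primitive} and compactness, there are a model
  $M'$ and a $K$-algebra homomorphism $L\to M'$ that sends $a$ to a point outside
  $S(M')$. This contradicts (a).
\end{proof}

\begin{remark}
  Height one is optimal, since $K^\times$ is a shadow and is not closed. Over
  $\Q_p$ the implication $(1)\Rightarrow(2)$, without the bound on the height,
  can also be obtained from Theorem~\ref{smooth} and E.~Robinson's finiteness
  theorem for open semialgebraic sets \cite{ER}.
\end{remark}

\section{Blocks of size two}\label{sec:blocks}

In this section $\ch K\neq2$. We call a class $\CC$ of subsets of the spaces
$K^n$ \emph{stable} if it is closed under preimages by affine maps, finite
intersections and coordinate projections. For $c\in\Z$ let
\[
  Q_c:=\{(x,y)\in K^2\mid y-x^2\in\pi^c\OO\}.
\]
The set $Q_c$ computes squares up to a bounded error. This does not directly give
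polynomials of higher degree, because the error is then multiplied by unbounded
quantities. The next two lemmas remove this difficulty.

\begin{lemma}\label{quadratic}
  Let $\CC$ be a stable class that contains some $Q_c$. Then $\CC$ contains
  $\{z\mid g(z)\in\OO\}$ for every polynomial $g$ of degree at most two.
\end{lemma}

\begin{proof}
  The class $\CC$ contains $\OO$, the preimage of $Q_c$ under
  $y\mapsto(0,\pi^cy)$. It contains $Q_{c+2j}$ for every $j$, the preimage of
  $Q_c$ under $(x,y)\mapsto(\pi^{-j}x,\pi^{-2j}y)$. Write
  $g=\ell_0+\sum_i\lambda_i\ell_i^2$ with affine functions $\ell_i$, and choose
  $j$ such that all $\lambda_i\pi^{c+2j}$ are in $\OO$. Then $g(z)\in\OO$ if and
  only if there are $y_i$ with $(\ell_i(z),y_i)\in Q_{c+2j}$ and
  $\ell_0(z)+\sum_i\lambda_iy_i\in\OO$.
\end{proof}

\begin{lemma}\label{product}
  Let $P$ be the set of all $(x,y,u,s)\in K^4$ for which there are
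  $p,p',r\in K$ with
  \[
    p-xs,\quad p'-ys,\quad r-s^2,\quad ur-pp',\quad yr-p's\ \in\OO.
  \]
  Then $(x,y,xy,s)\in P$ for all $x,y,s\in K$. If $(x,y,u,s)\in P$ and $v(s)<0$,
  then
  \[
    v(u-xy)\geq-v(s)+\min\{0,v(x),v(y)\}.
  \]
\end{lemma}

\begin{proof}
  For the first statement take $p=xs$, $p'=ys$ and $r=s^2$. For the second, we
  have $v(r)=2v(s)$ and $v(p')\geq\min\{0,v(y)+v(s)\}$. In the identity
  \[
    r(u-xy)=(ur-pp')+p'(p-xs)-x(yr-p's),
  \]
  the right hand side therefore has value at least $v(s)+\min\{0,v(x),v(y)\}$.
\end{proof}

\begin{prop}\label{generate}
  A stable class that contains some $Q_c$ contains every shadow.
\end{prop}

\begin{proof}
  Let $f=\sum_{|\alpha|\leq d}c_\alpha x^\alpha$ be a polynomial in $n$
  variables. By Proposition~\ref{spec} and Lemma~\ref{quadratic}, it suffices to
  write $\{x\mid f(x)\in\OO\}$ as the projection of a set defined by conditions
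  $g\in\OO$ with $\deg g\leq2$. Choose $j$ such that $2^j\geq d$ and
  $2^j\geq-v(c_\alpha)$ for all $\alpha$.

  We first introduce variables $u,s_0,\ldots,s_j$ and require that
  \[
    u/\pi,\qquad x_iu/\pi\ \ (1\leq i\leq n),\qquad (s_0u-1)/\pi,\qquad
    s_{i+1}-s_i^2\ \ (0\leq i<j)
  \]
  be in $\OO$. These conditions can be met for every $x$, with $u=\pi^{\mu(x)}$
  and $s_i=u^{-2^i}$. They imply $-v(s_0)=v(u)\geq\mu(x)$, and hence
  $N:=-v(s_j)\geq2^j\mu(x)$.

  Next we introduce variables $m_\alpha$ for $1\leq|\alpha|\leq d$, and put
  $m_0:=1$. For each such $\alpha$ we choose a factorization
  $x^\alpha=x_ix^\beta$ and require $(x_i,m_\beta,m_\alpha,s_j)\in P$. These
  conditions are met by $m_\alpha=x^\alpha$. With $\rho:=\mu(x)-1$, they imply
  \begin{equation}\label{eq:error}
    v(m_\alpha-x^\alpha)\geq N-|\alpha|\rho.
  \end{equation}
  Indeed, if \eqref{eq:error} holds for $\beta$, then
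  $v(m_\beta)\geq-|\beta|\rho$. By Lemma~\ref{product}, both terms in
  \[
    m_\alpha-x^\alpha=(m_\alpha-x_im_\beta)+x_i(m_\beta-x^\beta)
  \]
  then have value at least $N-|\alpha|\rho$.

  Since $N-d\rho\geq2^j$, it follows that
  $f(x)-\sum_\alpha c_\alpha m_\alpha\in\OO$. We finally require
  $\sum_\alpha c_\alpha m_\alpha\in\OO$. The resulting system has a solution above
  $x$ if and only if $f(x)\in\OO$.
\end{proof}

\begin{thm}
  Every shadow is the projection of a spectrahedron defined by a block diagonal
  matrix with blocks of size two.
\end{thm}

\begin{proof}
  The sets of this kind form a stable class. It contains $Q_0$, since
  $\left(\begin{smallmatrix}x&-y\\1&-x\end{smallmatrix}\right)$ has
  characteristic polynomial $T^2+y-x^2$.
\end{proof}

\section{Shadows from algebras with involution}\label{sec:inv}

In this section $\ch k\neq2$ and $\ch K\neq3$. Let $A$ be a finite-dimensional
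simple $K$-algebra with a $K$-linear involution $\s$. Let $\Sym(A,\s)$ be its
space of symmetric elements, and assume that $K$ is the field of central
symmetric elements. Recall that $\s$ is \emph{isotropic} if $\s(a)a=0$ for some
$a\neq0$.

\begin{defi}
  An \emph{$(A,\s)$-shadow} is a coordinate projection of a set
  \[
    \{z\in K^N\mid M_1(z),\ldots,M_r(z)\text{ are integral over }\OO\},
  \]
  where the $M_i:K^N\to\Sym(A,\s)$ are affine maps. An \emph{open polyhedron} is
  a set $\{x\mid\ell_1(x),\ldots,\ell_r(x)\in\OO\}$ with affine functions
  $\ell_i$.
\end{defi}

The $(A,\s)$-shadows form a stable class. They are shadows, by the regular
representation of $A$, and they include the open polyhedra, since
$K\subseteq\Sym(A,\s)$. The open polyhedra form a stable class as well, cf.
\cite[\S3.1]{CNV}: the conditions that involve the last variable confine it to
finitely many balls, with fixed radii and with centres that are affine in the
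other variables, and these balls meet if and only if they all contain the centre
of a smallest one.

The case where $A$ is split and $\s$ is symplectic will be treated separately.
In all other cases we may write
\begin{equation}\label{eq:adjoint}
  A=M_d(D),\qquad \s(a)=e^{-1}\vt(a)^t e,\qquad e=\diag(e_1,\ldots,e_d),
\end{equation}
where $(D,\vt)$ is a division algebra with involution and
$e_i=\vt(e_i)\in D^\times$, cf. \cite[\S4.A]{KMRT}. Then $\s$ is isotropic if and
only if the hermitian form $\phi(x):=\sum_i\vt(x_i)e_ix_i$ on $D^d$ is isotropic.
Since $K$ is complete, $v$ has a unique extension to a valuation of $D$. It is
$\vt$-invariant and its valuation ring is a finitely generated $\OO$-module.

\subsection{The anisotropic case}

We use the $\s$-special gauge of Tignol and Wadsworth \cite{TW}. In the presence
of a compatible ordering, the explicit formula below and the description of its
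values on symmetric elements by eigenvalues are given by Astier and Unger
\cite[\S\S5.1, 5.3]{AU}. We check the properties that we need under the sole
assumption of anisotropy.

\begin{lemma}\label{gauge}
  Let $(A,\s)$ be as in \eqref{eq:adjoint} and anisotropic. For
  $a=(a_{ij})\in A$ let
  \[
    w(a):=\min_{i,j}\{v(a_{ij})+\tfrac12v(e_i)-\tfrac12v(e_j)\}.
  \]
  Then $w(ab)\geq w(a)+w(b)$ and $w(\s(a)a)=2w(a)$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
  The first inequality and the equality $w\circ\s=w$ are direct from the
  definition. We claim that
  \begin{equation}\label{eq:nocancel}
    v(\phi(x))=\min_i\{v(e_i)+2v(x_i)\}\qquad\text{for all }x\in D^d.
  \end{equation}
  Otherwise, let the minimum be attained at $i=1$, say, and put
  $u:=\vt(x_1)e_1x_1$ and $b:=-u^{-1}\phi(x)$. Then $v(b)>0$ and
  $\vt(b)=ubu^{-1}$. By Hensel's lemma $1+b=c^2$ for some $c\in K[b]$, and
  $\vt(c)uc=uc^2=u-\phi(x)$. Therefore $\phi(x_1c,x_2,\ldots,x_d)=0$, a
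  contradiction.

  The $j$-th diagonal entry of $\s(a)a$ is $e_j^{-1}\phi(a_{1j},\ldots,a_{dj})$.
  By \eqref{eq:nocancel} the least value of these entries is $2w(a)$. So
  $w(\s(a)a)\leq2w(a)$, and the reverse inequality follows from the first
  sentence of the proof.
\end{proof}

\begin{prop}\label{lattice}
  If $\s$ is anisotropic, the elements of $\Sym(A,\s)$ that are integral over
  $\OO$ form a full $\OO$-lattice in $\Sym(A,\s)$.
\end{prop}

\begin{proof}
  Split symplectic involutions are isotropic, so Lemma~\ref{gauge} applies. The
  set $R_w:=\{a\mid w(a)\geq0\}$ is a subring and a full $\OO$-lattice in $A$,
  and so consists of integral elements. Conversely, let $a$ be symmetric and
  integral. As in \cite[Lemma~3.5]{AU}, repeated use of $w(\s(a)a)=2w(a)$ gives
  $w(a^{2^j})=2^jw(a)$ for all $j$. Since $w$ is bounded below on the finitely
  generated $\OO$-module $\OO[a]$, we get $w(a)\geq0$. Hence the set in question
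  is $R_w\cap\Sym(A,\s)$.
\end{proof}

\subsection{The hyperbolic plane}

Let $\s_{\mathbb H}$ be the involution on $M_2(K)$ that is adjoint to the
symmetric bilinear form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Its symmetric elements are the matrices
$\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)$, and such a matrix is
integral if and only if $a\in\OO$ and $bc\in\OO$. To exclude a representation we
apply a linear map on an elementary extension, a method that Bodirsky, Kummer and
Thom \cite{BKT} use over $\R$.

\begin{prop}\label{plane}
  The set $Q_0$ is not an $(M_2(K),\s_{\mathbb H})$-shadow.
\end{prop}

\begin{proof}
  We first construct a $K$-linear map $\Phi:\ul K\to K$ with $\Phi(1)=1$ and
  $v(\Phi(\xi))\geq v(\xi)$ for all $\xi$. Choose elements of $\ul\OO$, one of
  them $1$, whose residues form a $k$-basis of $\ul\OO/\pi\ul\OO$. They form a
  basis of $\ul\OO/\pi^j\ul\OO$ over $\OO/\pi^j\OO$ for every $j$. As $\OO$ is
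  complete, the coefficient of $1$ defines an $\OO$-linear map $\ul\OO\to\OO$.
  Extend it to a $K$-linear map $\Phi$ on $\ul K$. Then $v(\xi)\geq j$ implies
  $v(\Phi(\xi))\geq j$, for all $j\in\Z$. This gives the required inequality,
  which is trivial when $v(\xi)$ is less than all integers.

  Assume that $Q_0$ is an $(M_2(K),\s_{\mathbb H})$-shadow. Then it is the
  projection of a set
  \[
    W=\{z\mid\ell_i(z)\ell_i'(z)\in\OO\text{ for }i=1,\ldots,r\},
  \]
  where the $\ell_i,\ell'_i$ are affine functions over $K$, possibly constant.
  Take $x\in\ul K$ with $v(x)$ less than all integers, and $z\in W(\ul K)$ above
  $(x,x^2)$. For $\lambda\in\OO$ let $z_\lambda:=(1-\lambda)\Phi(z)+\lambda z$,
  with $\Phi$ applied to each coordinate. For every affine function $\ell$ over
  $K$ we have $\ell(z_\lambda)=(1-\lambda)\Phi(\ell(z))+\lambda\ell(z)$, and so
  $v(\ell(z_\lambda))\geq v(\ell(z))$. Hence $z_\lambda\in W(\ul K)$. Therefore
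  $g(z_\lambda)\in\ul\OO$, where $g=Y-X^2$ in the first two coordinates. From
  \[
    g(z_\pi)=(1-\pi)g(z_0)+\pi g(z_1)+\pi(1-\pi)(x-\Phi(x))^2
  \]
  we obtain $x-\Phi(x)\in\ul\OO$. This is impossible, since $\Phi(x)\in K$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{trichotomy}\mbox{}
  \begin{enumerate}[$(1)$]
    \item If $\s$ is anisotropic, or if $\Sym(A,\s)=K$, the $(A,\s)$-shadows are
      the open polyhedra.
    \item If $(A,\s)\cong(M_2(K),\s_{\mathbb H})$, the $(A,\s)$-shadows lie
      strictly between the open polyhedra and the shadows.
    \item In all other cases every shadow is an $(A,\s)$-shadow.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) The integral symmetric elements form a full lattice, by
  Proposition~\ref{lattice} or trivially. Its preimages under affine maps are
  open polyhedra, and these form a stable class.

  (2) The set $\{(b,c)\mid bc\in\OO\}$ is an $(A,\s)$-shadow. It contains $0$ and
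  is not closed under addition, so it is not an open polyhedron. The other strict
  inclusion is Proposition~\ref{plane}.

  (3) Here $\s$ is isotropic. By Proposition~\ref{generate} it suffices to obtain
  some $Q_c$. We may work on a nonsingular orthogonal summand of the underlying
  form, and extend endomorphisms by zero.

  Assume first that $A$ is split and $\s$ is symplectic. As $\Sym(A,\s)\neq K$,
  the alternating form has a summand of dimension four. On this summand
  $\diag(M,M^t)$ is symmetric for every $M\in M_2(K)$, and
  $M=\left(\begin{smallmatrix}x&-y\\1&-x\end{smallmatrix}\right)$ gives $Q_0$.

  In the remaining cases we use \eqref{eq:adjoint}. The form $\phi$ has a summand
  with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
  If $D\neq K$, then $\vt$ is not the identity, and there is $\delta\in D^\times$
  with $\vt(\delta)=-\delta$. For $x,y\in K$ the matrix
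  \[
    \begin{pmatrix}x\delta&-y\delta^2\\1&-x\delta\end{pmatrix}
  \]
  is symmetric for the adjoint involution, and its square is
  $(x^2-y)\delta^2I_2$. It is integral if and only if $v(y-x^2)\geq-2v(\delta)$,
  which defines some $Q_c$.

  If $D=K$, then $d\geq3$, since we are not in case (2). So $\phi$ has an
  isotropic summand of dimension three. In a suitable basis its Gram matrix is a
  scalar multiple of the antidiagonal matrix with entries $1$. The matrix
  \[
    \begin{pmatrix}x&-\tfrac32y&u\\1&-2x&-\tfrac32y\\0&1&x\end{pmatrix}
  \]
  is symmetric for the adjoint involution and has characteristic polynomial
  \[
    T^3+3(y-x^2)T+2x^3-3xy-u.
  \]
  It is integral for some $u\in K$ if and only if $3(y-x^2)\in\OO$, which again
  defines some $Q_c$.
\end{proof}

Recall that the \emph{level} $s$ of $k$ is the least number of squares with sum
$-1$, and that $s=\infty$ if $k$ is formally real.

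\begin{cor}
  Consider the projections of spectrahedra that are defined by symmetric blocks
  of size $d$.
  \begin{enumerate}[$(1)$]
    \item If $d\leq s$, they are the open polyhedra.
    \item If $d=2$ and $s=1$, they lie strictly between the open polyhedra and the
      shadows.
    \item If $d\geq\max\{3,s+1\}$, they are all the shadows.
  \end{enumerate}
\end{cor}

\begin{proof}
  The fields $K$ and $k$ have the same level, by Hensel's lemma. Hence
  transposition on $M_d(K)$ is anisotropic if and only if $d\leq s$, and we apply
  Theorem~\ref{trichotomy}.
\end{proof}

\begin{ex}
  For odd $p$ the level of $\mathbb F_p$ is $1$ or $2$. By
  Theorem~\ref{height-one}, symmetric blocks of size three therefore represent
  exactly the open semialgebraic subsets of the spaces $\Q_p^n$, and size two is
  not enough. Over $\R(\!(t)\!)$, arbitrary blocks of size two represent all open
  definable sets, whereas symmetric matrices of any size represent only open
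  polyhedra.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AGS} X.~Allamigeon, S.~Gaubert and M.~Skomra, The tropical analogue of
the Helton--Nie conjecture is true, \emph{J. Symbolic Comput.} 91 (2019).

\bibitem{AU} V.~Astier and T.~Unger, Positive cones and gauges on algebras with
involution, arXiv preprint (2018).

\bibitem{Av} G.~Averkov, Optimal size of linear matrix inequalities in
semidefinite approaches to polynomial optimization, \emph{SIAM J. Appl. Algebra
Geom.} 3 (2019).

\bibitem{BDLD} J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries,
Ultraproducts and approximation in local rings I, \emph{Invent. Math.} 51 (1979).

\bibitem{BKT} M.~Bodirsky, M.~Kummer and A.~Thom, Spectrahedral shadows and
completely positive maps on real closed fields, arXiv:2206.06312.

\bibitem{CNV} C.~Cornou, S.~Naldi and T.~Vaccon, On semidefinite-representable
sets over valued fields, \emph{Proc. ISSAC 2026}, arXiv:2602.09702.

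\bibitem{DDF} N.~Daans, P.~Dittmann and A.~Fehm, Existential rank and essential
dimension of diophantine sets, arXiv preprint (2021).

\bibitem{vdD} L.~van den Dries, Lectures on the model theory of valued fields,
in: \emph{Model Theory in Algebra, Analysis and Arithmetic}, Lecture Notes in
Math. 2111, Springer, 2014.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{Fa} H.~Fawzi, On representing the positive semidefinite cone using the
second-order cone, \emph{Math. Program.} 175 (2019).

\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
quatri\`eme partie, \emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem{HN} J.~W.~Helton and J.~Nie, Sufficient and necessary conditions for
semidefinite representability of convex hulls and sets, \emph{SIAM J. Optim.} 20
(2009).

\bibitem{Ho} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

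\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book
of Involutions}, American Mathematical Society, 1998.

\bibitem{Ne} A.~Nemirovski, Advances in convex optimization: conic programming,
in: \emph{International Congress of Mathematicians (Madrid, 2006)}, Vol.~I,
European Mathematical Society, 2007.

\bibitem{PR} A.~Prestel and P.~Roquette, \emph{Formally $p$-adic Fields}, Lecture
Notes in Math. 1050, Springer, 1984.

\bibitem{ER} E.~Robinson, The $p$-adic spectrum, \emph{J. Pure Appl. Algebra} 40
(1986).

\bibitem{JR} J.~Robinson, Definability and decision problems in arithmetic,
\emph{J. Symbolic Logic} 14 (1949).

\bibitem{Sch} C.~Scheiderer, Spectrahedral shadows, \emph{SIAM J. Appl. Algebra
Geom.} 2 (2018).

\bibitem{TW} J.-P.~Tignol and A.~R.~Wadsworth, Valuations on algebras with
involution, \emph{Math. Ann.} 351 (2011).

\bibitem{Va} L.~G.~Valiant, Completeness classes in algebra, \emph{Proc. 11th ACM
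Symposium on Theory of Computing}, 1979.

\end{thebibliography}

\end{document}
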